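\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\bo}{{\hat 0}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{introthm}{Theorem}
\newtheorem{introproposition}[introthm]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{M\"obius numbers of matroids are bottom-heavy}
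\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a matroid of rank $r$, let $m_k$ be the sum of $|\mu(\emptyset,F)\,\mu(F,E)|$ over the flats $F$ of rank $k$. We prove that $m_k\geq m_l$ whenever $k\leq l$ and $k+l\geq r$. This is a counterpart, for the M\"obius function, of the top-heavy theorem for numbers of flats.

As a consequence we determine which of the flag $h$-numbers omitting at most one rank are comparable for all geometric lattices. The proof equips a complex built from Chow rings of Bergman fans with a monodromy operator, and does not assume representability.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Every matroid has a Bergman fan, and this fan behaves in many respects like a non-singular variety, whether or not the matroid is representable. In particular its Chow ring satisfies the hard Lefschetz theorem and the Hodge--Riemann relations \cite{AHK}. These properties have become a main source of inequalities between the enumerative invariants of matroids.

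\bigskip
The chains of flats of a matroid of rank $r$ are counted by its flag $h$-numbers $h_S$, indexed by the subsets $S$ of $[r-1]=\{1,\dots,r-1\}$. A basic open problem is to decide for which pairs $S,T$ the inequality $h_S\leq h_T$ holds for all matroids of rank $r$. Nyman and Swartz showed that it holds when the permutations with descent set $S$ can be injected, upwards in the weak order, into those with descent set $T$ \cite{NS}.

When $S$ and $T$ have one element, the problem concerns the number $W_k$ of flats of rank $k$. De Bruijn and Erd\H{o}s proved $W_1\leq W_2$ in rank $3$ \cite{dBE}. The top-heavy conjecture of Dowling and Wilson \cite{DW} asserts that $W_k\leq W_l$ for $k\leq l$ and $k+l\leq r$. It was proved for representable matroids by Huh and Wang \cite{HW}, and in general by Braden, Huh, Matherne, Proudfoot and Wang \cite{BHMPW2}. Further inequalities between flag counts appear in \cite{CL}.

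This paper treats the opposite end of the problem, where $S$ and $T$ omit at most one rank. The relevant invariants are the \emph{M\"obius numbers}
$$m_k(M)=\sum_{\rk F=k}|\mu(\emptyset,F)|\,|\mu(F,E)|,\qquad 0\leq k\leq r,$$
where $\mu$ is the M\"obius function of the lattice of flats of a loopless matroid $M$ on $E$.

\begin{introthm}[Bottom-heavy theorem]\label{introA}
Every loopless matroid $M$ of rank $r$ satisfies
$$m_k(M)\geq m_l(M)\qquad\text{whenever } k\leq l \text{ and } k+l\geq r.$$
\end{introthm}

For $k+l=r$, Boolean lattices and finite projective geometries give equality. The range of $k$ and $l$ is also best possible, as the next statement shows.

\begin{introthm}\label{introB}
Let $r\geq 3$, and let $S\neq T$ be subsets of $[r-1]$ with at least $r-2$ elements. Then $h_S\leq h_T$ holds for all matroids of rank $r$ if and only if $S=[r-1]\setminus\{l\}$ and $T=[r-1]\setminus\{k\}$ with $k<l$ and $k+l\geq r$.
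\end{introthm}

We are not aware that these inequalities have been stated before. They settle the comparison problem only in the range of Theorem \ref{introB}, and the problem for arbitrary $S$ and $T$ remains open. We also do not classify the cases of equality.

The closest earlier work is \cite{HW, BHMPW2}. From it we take the strategy of finding the numbers to be compared as extremal pieces of a Lefschetz module. We also use the Rouquier complex of \cite{BHMPW2}. In those papers the Lefschetz operator is a divisor class. Here it is a monodromy operator, acting on a complex modeled on the weight spectral sequence of Steenbrink \cite{Ste}. Complexes of this kind were introduced to tropical geometry in \cite{IKMZ}, and their Hodge theory was developed by Amini and Piquerez \cite{AP}.

\bigskip
The paper is organized as follows. Section \ref{sec:prel} collects the facts about Chow rings that we need, and attaches a system of Lefschetz modules to a matroid. In Section \ref{sec:weight} these are assembled into a complex $K$ with a weight grading and an endomorphism $N$. An argument from the theory of degenerations gives the following.

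\begin{introproposition}
For $2w\geq r$, the operator $N^{2w-r}$ maps the weight $w$ part of $H^r(K)$ isomorphically onto the weight $r-w$ part.
\end{introproposition}

In Section \ref{sec:filt} we filter $H^r(K)$ by the ranks of flats. The $k^{th}$ graded piece has weights at least $r-k$, and its part of weight $r-k$ has dimension $m_k$. Section \ref{sec:main} combines these results to prove Theorems \ref{introA} and \ref{introB}, the first of them in a form which is equivariant for the automorphisms of the matroid.

\section{Preliminaries}\label{sec:prel}

All matroids are loopless and all vector spaces are real. Unless stated otherwise, $M$ has ground set $E$ and rank $r\geq 1$. We write $\bo$ for the empty flat, to distinguish it from an empty set of flats. The restriction to a flat $F$ is $M|F$ and the contraction is $M/F$.

\subsection{Flags of flats}

Put $\mu(M)=|\mu(\bo,E)|$. By Folkman's theorem \cite{Fol}, the order complex of the non-empty proper flats has reduced cohomology only in degree $r-2$. We denote this group by $\St(M)$. It has dimension $\mu(M)$. In rank $0$ we set $\St(M)=\R$.

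For $S\subset[r-1]$, let $f_S$ be the number of chains of flats whose set of ranks is $S$, and let $h_S=\sum_{S'\subset S}(-1)^{|S\setminus S'|}f_{S'}$.

\begin{lemma}\label{lem:flag}
We have $h_{[r-1]}=\mu(M)$, and $h_{[r-1]\setminus\{k\}}=m_k(M)-\mu(M)$ for $1\leq k\leq r-1$.
\end{lemma}

\begin{proof}
By Hall's formula, $\mu(\bo,E)=\sum_S(-1)^{|S|+1}f_S$. Since $\mu(F,G)$ has sign $(-1)^{\rk G-\rk F}$, this gives the first equality. The chains avoiding rank $k$ contribute $(-1)^{r-1}h_{[r-1]\setminus\{k\}}$ to the sum, and the chains through a flat $F$ of rank $k$ contribute $\mu(\bo,F)\mu(F,E)$. This gives the second.
\end{proof}

\subsection{Chow rings of matroids}\label{sec:chow}

The Chow ring $A=A(M)$ has a generator $x_F$ of degree $1$ for each non-empty proper flat $F$. The relations say that $x_Fx_G=0$ for incomparable $F,G$, and that
$$\alpha=\sum_{F\ni e}x_F,\qquad \beta=\sum_{F\not\ni e}x_F$$
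do not depend on $e\in E$. For a set $\sigma$ of non-empty proper flats put $x_\sigma=\prod_{F\in\sigma}x_F$. This is zero unless $\sigma$ is a chain. The ring $A$ has Poincar\'e duality for the map $\deg:A^{r-1}\to\R$ which takes the value $1$ on $x_\sigma$ for each maximal chain $\sigma$ \cite{AHK}.

We use two standard descriptions of quotients of $A$. Firstly, for a non-empty proper flat $F$ there is a surjection
\begin{equation}\label{eqn:phi}
\varphi_F:A\to A(M|F)\otimes A(M/F)
\end{equation}
with kernel $\Ann(x_F)$, compatible with the degree maps \cite[Section 2]{BHMPW1}. It sends $x_G$ to $x_G\otimes 1$ for $G<F$ and to $1\otimes x_{G\setminus F}$ for $G>F$. Moreover,
$$\varphi_F(\alpha)=1\otimes\alpha,\qquad \varphi_F(\beta)=\beta\otimes 1,\qquad \varphi_F(x_F)=-\alpha\otimes 1-1\otimes\beta.$$
Secondly, let $r\geq 2$ and let $TM$ be the truncation of $M$ to rank $r-1$. Sending the generators indexed by hyperplanes to $0$ gives a surjection $A\to A(TM)$ with kernel $\Ann(\alpha)$, see \cite{BES}.

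Fix an ample class $L\in A^1$, that is, the class of a strictly submodular function.

\begin{proposition}\label{prop:kahler}
Let $t=x_\sigma\alpha^a\beta^b$ with $a,b\in\{0,1\}$, and let $n=r-1-|\sigma|-a-b$. Put $B=A/\Ann(t)$. For $2j\leq n$, the map $L^{n-2j}:B^j\to B^{n-j}$ is an isomorphism, and the form $(-1)^j\deg(tL^{n-2j}fg)$ is positive definite on the kernel of $L^{n-2j+1}$ in $B^j$.
\end{proposition}

\begin{proof}
If $a=b=0$, then $B$ is a tensor product of Chow rings of minors by (\ref{eqn:phi}), and $L$ acts as a sum of ample classes. The statement, for every ample $L$, is then the main theorem of \cite{AHK}, which is preserved by tensor products.

The Descent Lemma \cite{Cat} says that if $B$ satisfies the hard Lefschetz theorem and the Hodge--Riemann relations for all classes in an open convex cone, and $z$ lies in the closure of the cone, then so does $B/\Ann(z)$, with degree map $f\mapsto\deg(zf)$. The classes $\alpha$ and $\beta$ lie in the closure of the ample cone \cite{AHK}, so the general case follows.
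\end{proof}

\subsection{Strata}\label{sec:strata}

Let $P$ be the set of proper flats of $M$, including $\bo$, and let $\V=P\cup\{\infty\}$, where $\infty$ is a new symbol. Put $z_F=x_F$ for $F\neq\bo$, and put $z_{\bo}=-\beta$ and $z_\infty=-\alpha$. Then
\begin{equation}\label{eqn:sum}
\sum_{v\in\V}z_v=0.
\end{equation}

\begin{definition}
Let $S\subset\V$, and let $\sigma=S\setminus\{\bo,\infty\}$. Let $a=0$ if $\infty\in S$ and $a=1$ otherwise. Let $b=0$ if $\bo\in S$ and $b=1$ otherwise. The stratum $V_S=V_S(M)$ is the ideal of $A$ generated by
$$t_S=x_\sigma\alpha^a\beta^b.$$
It is graded by $V_S^j=V_S\cap A^{j+|\sigma|}$ and carries the form
$$\langle t_Sf,t_Sg\rangle=(-1)^{a+b}\deg(t_Sfg).$$
\end{definition}

For $v\notin S$ we define a restriction map $\rho_v:V_S^j\to V_{S\cup v}^j$ and a Gysin map $\gamma_v:V^j_{S\cup v}\to V_S^{j+1}$. If $v$ is a non-empty flat, then $\rho_v$ is multiplication by $z_v$ and $\gamma_v$ is the inclusion. If $v$ is $\bo$ or $\infty$, then $\rho_v$ is the inclusion and $\gamma_v$ is multiplication by $z_v$.

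\begin{lemma}\label{lem:strata}
The strata have the following properties.
\begin{enumerate}
\item The maps $\rho_v$ and $\gamma_v$ are $A$-linear and adjoint to each other. Both of their compositions are multiplication by $z_v$. Maps with different indices $v$ commute.
\item The operator $L$ satisfies the hard Lefschetz theorem on $V_S$, with center $(r+1-|S|)/2$. If $x\in V_S^j$ is primitive and non-zero, then
$$(-1)^j\langle x,L^{r+1-|S|-2j}x\rangle>0.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Only the adjointness in $(1)$ needs a check. If $v$ is a non-empty flat, then $\langle\rho_v(t_Sf),t_{S\cup v}g\rangle$ and $\langle t_Sf,\gamma_v(t_{S\cup v}g)\rangle$ both equal $(-1)^{a+b}\deg(t_Sx_vfg)$. If $v$ is $\bo$ or $\infty$, they both equal $(-1)^{a+b-1}\deg(t_Sfg)$. Here $a$ and $b$ refer to $S$.

Part $(2)$ is Proposition \ref{prop:kahler}, since $V_S$ is $A/\Ann(t_S)$ with its degrees raised by $a+b$, and $|S|=|\sigma|+2-a-b$.
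\end{proof}

To keep track of signs we use the exterior algebra on symbols $e_v$ for $v\in\V$, with basis $e_\tau$ for $\tau\subset\V$. Contraction with the dual of $e_v$ is denoted by $\iota_v$. A second copy of this algebra has generators $f_v$.

\subsection{Two complexes with known cohomology}

The \emph{Gysin complex} of $M$ is
$$\Gamma(M)=\bigoplus_\sigma x_\sigma A\,e_\sigma,\qquad\text{with differential } \sum_F\gamma_F\iota_F,$$
where $\sigma$ runs over the sets of non-empty proper flats. For an alternating $m$-form $\omega$ on $\R^E/\R(1,\dots,1)$, let $\omega(\sigma)$ be its value on the indicator vectors of the flats of $\sigma$, in the order used for $e_\sigma$. Let $\F^m(M)$ be the space of all the sums $\sum_{|\sigma|=m}\omega(\sigma)x_\sigma e_\sigma$.

The tropical Deligne resolution \cite{AP} states that the cohomology of $\Gamma(M)$ is $\bigoplus_m\F^m(M)$. By \cite{Zha}, the dimension of $\F^m(M)$ is the absolute value of the coefficient of $t^{r-1-m}$ in the reduced characteristic polynomial of $M$. In particular $\F^{r-1}(M)$ has dimension $\mu(M)$. It consists of top dimensional cycles of the order complex, so it is $\St(M)^*$.

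\begin{lemma}\label{lem:gysin}
Multiplication by $\alpha$, as a map $\Gamma(M)\to\alpha\Gamma(M)$, is surjective on cohomology, with kernel $\F^{r-1}(M)$.
\end{lemma}

\begin{proof}
For $r=1$ we have $\alpha=0$ and the claim is clear. For $r\geq 2$, the target is $\Gamma(TM)$ by Section \ref{sec:chow}, and the induced map $\F^m(M)\to\F^m(TM)$ is surjective by the definition of these spaces. For $m\leq r-2$ the two spaces have the same dimension, since this dimension is an alternating sum of the first $m+1$ Whitney numbers of the first kind. Finally $\F^{r-1}(TM)=0$.
\end{proof}

The second complex is
$$C(M)=\bigoplus_{\pi\subset P}V_{\pi\cup\infty}\,f_\pi,\qquad\text{with differential } \sum_{v\in P}\rho_v\,f_v\wedge.$$
It is bigraded by $c=|\pi|$ and by the degree $j$ of the strata. In rank $0$ we set $C(M)=\R$, with $c=j=0$.

\begin{proposition}\label{prop:rouquier}
The cohomology of $C(M)$ vanishes unless $c+2j=r$. Its part with $j=0$ is $\St(M)$.
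\end{proposition}

\begin{proof}
The space $V^0_{\pi\cup\infty}$ is $\R$ if $\pi$ is a chain containing $\bo$, and is zero otherwise. So the part of $C(M)$ with $j=0$ is the augmented cochain complex of the order complex. This proves the second claim.

For the first claim, let $\CH(M)$ be the augmented Chow ring. It has generators $y_e$ for $e\in E$ and $x_F$ for $F\in P$. Let $H$ be the subalgebra generated by the $y_e$ and let $\mm$ be its ideal of elements of positive degree. The Rouquier complex is
$$R=\bigoplus_{\pi\subset P}x_\pi\CH(M)\,f_\pi,\qquad\text{with differential }\sum_F x_Ff_F\wedge,$$
graded so that $x_\pi$ has degree $0$. By \cite[Section 8]{BHMPW2}, $R$ is homotopy equivalent, as a complex of graded $H$-modules, to a complex of the following kind. Its $c^{th}$ term is a direct sum of intersection cohomology modules $\IH(M|F)$ with degrees raised by $j$, where $c+2j=r-\rk F$. The modules $\IH(M|F)$ are indecomposable, and only $\IH(M|\bo)$ is one dimensional.

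For a graded $H$-module $Q$, let $\Phi(Q)$ be the image in $Q/\mm Q$ of the submodule annihilated by $\mm$. The functor $\Phi$ is additive, and $\Phi(Q)\neq 0$ exactly when $Q$ has a one dimensional direct summand. Hence the cohomology of $\Phi(R)$ vanishes unless $c+2j=r$. It remains to identify $\Phi(R)$ with $C(M)$.

We recall from \cite{BHMPW1, BHMPW2} that $\mm\CH(M)$ and $x_{\bo}\CH(M)$ are each other's annihilators, and that $\CH(M)/\mm\CH(M)=A$, with $x_{\bo}$ mapping to $-\beta$. Let $Q=x_\pi\CH(M)$ and $\sigma=\pi\setminus\bo$. If $\bo\in\pi$, it follows that $\Phi(Q)=Q=x_\sigma A$. Suppose that $\bo\notin\pi$, and let $F$ be the smallest flat of $\pi\cup\{E\}$. Then $Q$ is the tensor product of $\CH(M|F)$ with Chow rings of minors, and $H$ acts through the first factor. Applying the facts just recalled to $M|F$, multiplication by $x_{\bo}$ identifies $Q/\mm Q$ with $x_{\pi\cup\bo}\CH(M)=x_\sigma A$, and identifies $\Phi(Q)$ with $\beta x_\sigma A$. Thus $\Phi(Q)=V_{\pi\cup\infty}$ in both cases, and the differential of $R$ induces the maps $\rho_v$.
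\end{proof}

\section{The weight complex of a matroid}\label{sec:weight}

\subsection{The complexes $K(\pi)$}

Relation (\ref{eqn:sum}) is the one satisfied by the components of the special fibre of a semistable degeneration. We imitate the weight complex of such a degeneration, and also its restrictions to closed strata.

Fix $\pi\subset P$ and put
$$\widehat K(\pi)=\bigoplus_{\tau\subset\V}\ \bigoplus_{p\geq 0}V_{\tau\cup\pi}\,e_\tau u^p,$$
where $u$ is a formal variable. For $v\notin\pi$ we use the maps $\rho_v,\gamma_v$ of Section \ref{sec:strata}. For $v\in\pi$, adding $v$ to $\tau$ does not change the stratum, and we let $\rho_v$ be the identity and $\gamma_v$ be multiplication by $z_v$. Set
$$\rho=\sum_{v\in\V}\rho_v\,e_v\wedge,\qquad \gamma=\sum_{v\in\V}\gamma_v\,\iota_v.$$
Lemma \ref{lem:strata} and (\ref{eqn:sum}) give $\rho^2=\gamma^2=0$ and $\rho\gamma+\gamma\rho=\sum_v z_v=0$. Let $N$ be the operator sending $u^p$ to $u^{p-1}$ for $p\geq 1$, and $u^0$ to $0$. Then
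$$d=\rho+\gamma N$$
is a differential which commutes with $N$ and $L$.

\begin{definition}
The complex $K(\pi)$ is the subcomplex of $\widehat K(\pi)$ spanned by the terms with $p<|\tau|$. The weight complex of $M$ is $K=K(\emptyset)$. The term $V^j_{\tau\cup\pi}e_\tau u^p$ has degree $i$ and weight $w$, where
$$i=2j+|\tau|-1,\qquad w=j+p.$$
\end{definition}

The differential raises the degree by $1$ and preserves the weight. The operator $N$ preserves the degree and lowers the weight by $1$.

\begin{example}
Let $M=U_{2,n}$. Then $K$ has dimension $1$ in each of the bidegrees $(i,w)=(1,0),(1,1),(3,1),(3,2)$. In degree $2$ it has dimensions $n$, $n+2$, $n$ in weights $0,1,2$. The cohomology lies in degree $2$, with dimensions $n-1$, $n$, $n-1$. These are the numbers $m_2,m_1,m_0$. In higher rank, $m_k$ will only be the dimension of a quotient.
\end{example}

\subsection{Monodromy}

The next statement is an instance of a theorem of Saito \cite{Sai} and of Guill\'en and Navarro Aznar \cite{GNA}. We repeat the argument of \cite{GNA} in order to check the signs.

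\begin{proposition}\label{prop:monodromy}
For $2w\geq i$, the operator $N^{2w-i}$ maps the weight $w$ part of $H^i(K)$ isomorphically onto the weight $i-w$ part.
\end{proposition}

\begin{proof}
For each $\tau$, the operator $L$ satisfies the hard Lefschetz theorem on $V_\tau$, and $N$ is a single Jordan block on the span of $1,u,\dots,u^{|\tau|-1}$. So $\mathfrak{sl}_2\times\mathfrak{sl}_2$ acts on $K$, with raising operators $L$ and $N$. The two Cartan elements act by $i-r$ and $i-2w$. It suffices to find a subrepresentation which consists of cocycles and maps isomorphically to the cohomology. We may assume $d\neq 0$.

Define a symmetric form $\psi$ on $K$ by setting $\psi(xe_\tau u^p,ye_{\tau'}u^q)=\langle x,y\rangle$ if $\tau=\tau'$ and $p+q=|\tau|-1$, and zero otherwise. By Lemma \ref{lem:strata}, the operators $d$, $L$ and $N$ are self-adjoint for $\psi$.

Let $\theta$ be the product of the Weyl elements of the two factors. If $x$ is a lowest weight vector, with Cartan eigenvalues $(-a,-b)$, then $\theta(L^sN^tx)$ is a positive multiple of $(-1)^{s+t}L^{a-s}N^{b-t}x$. Let $\eta$ act by $(-1)^{i-w}$. The lowest weight vectors are spanned by the elements $x=x_0e_\tau u^{|\tau|-1}$ with $x_0\in V_\tau^j$ primitive, and $\eta$ acts on $L^sN^tx$ by $(-1)^{j+s+t}$. Therefore $\psi(y,\theta\eta y')$ is an inner product on $K$, by Lemma \ref{lem:strata}$(2)$ and the orthogonality of the Lefschetz decomposition.

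The operator $\theta^{-1}d\theta$ lowers the degree by $1$ and preserves the weight, so it anticommutes with $\eta$. Hence the adjoint of $d$ for the inner product is
$$d^*=\eta\,\theta^{-1}d\,\theta\,\eta=-\theta^{-1}d\,\theta.$$
Now $d\in\End(K)$ commutes with $L$ and $N$ and has Cartan eigenvalues $(1,1)$. So it generates a subrepresentation $D\cong\R^2\otimes\R^2$ of $\End(K)$, and $D$ contains $d^*$. The anticommutator is an equivariant map $\Sym^2D\to\End(K)$. The source is the sum of a trivial representation and an irreducible one generated by $d\cdot d$. The latter maps to zero since $d^2=0$. Thus $dd^*+d^*d$ commutes with $\mathfrak{sl}_2\times\mathfrak{sl}_2$, and its kernel is the required subrepresentation.
\end{proof}

\subsection{Restriction to the empty flat}

\begin{proposition}\label{prop:stalk}
The cohomology of $K(\{\bo\})$ lies in degree $r$ and weight $r$, and is isomorphic to $\St(M)^*$.
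\end{proposition}

\begin{proof}
Write $\widehat K=\widehat K(\{\bo\})$. It is finite dimensional in each weight. Filter it by $p$. The differential of the associated graded complex is $\rho$. Since $\rho_{\bo}$ is the identity, $\iota_{\bo}$ is a contracting homotopy for $\rho$. So $\widehat K$ is acyclic.

The quotient $Q=\widehat K/K(\{\bo\})$ is spanned by the terms with $p\geq|\tau|$. The terms with $\bo\notin\tau$ and $p=|\tau|$ span a subcomplex $Q'\subset Q$, whose differential is $\gamma N$. The quotient $Q/Q'$ is spanned by the terms with $p>|\tau\setminus\bo|$. This condition does not depend on whether $\bo$ belongs to $\tau$, so the same filtration and homotopy show that $Q/Q'$ is acyclic. Therefore
$$H^i(K(\{\bo\}))\cong H^{i-1}(Q'),$$
and the isomorphism preserves weights.

The terms of $Q'$ with $\infty\in\tau$ form a copy of $\Gamma(M)$, and the others form a copy of $\alpha\Gamma(M)$. Up to sign, $Q'$ is the cone of multiplication by $\alpha$ between them. By Lemma \ref{lem:gysin}, its cohomology is $\F^{r-1}(M)=\St(M)^*$. This space lies in the terms with $j=0$ and $p=|\tau|=r$, which have degree $r-1$ and weight $r$.
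\end{proof}

\section{Filtering by flats}\label{sec:filt}

For $v\in P\setminus\pi$, define $\delta_v:K(\pi)\to K(\pi\cup v)$ to be the restriction map $\rho_v$ of Section \ref{sec:strata} on the terms with $v\notin\tau$, and the identity on the terms with $v\in\tau$. By Lemma \ref{lem:strata}$(1)$ these are chain maps, and they commute with each other and with $N$.

For $0\leq k\leq r$, let $P_k$ be the set of flats of rank less than $k$, and put
$$T_k=\bigoplus_{\pi\subset P_k}K(\pi)f_\pi.$$
This is a complex with differential $\delta+(-1)^{|\pi|}d$, where $\delta=\sum_{v\in P_k}\delta_vf_v\wedge$. The symbol $f_\pi$ adds $|\pi|$ to the degree and does not change the weight. Notice that $T_0=K$.

For a proper flat $F$ of rank $k$, let $G_F\subset T_{k+1}$ be the subcomplex of the terms with $F\in\pi$. Since $K(\pi)=0$ unless $\pi$ is a chain, there are exact sequences, compatible with $N$ and with the weights,
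\begin{equation}\label{eqn:ses}
0\to\bigoplus_{\rk F=k}G_F\to T_{k+1}\to T_k\to 0,\qquad 0\leq k<r.
\end{equation}
Put $H_F=H^{r+1}(G_F)$ for a proper flat $F$, and put $H_E=H^r(T_r)$.

\begin{lemma}\label{lem:graded}
The complex $G_F$ has cohomology only in degree $r+1$, and $T_r$ has cohomology only in degree $r$. For every flat $F$,
\begin{enumerate}
\item all weights of $H_F$ are at least $r-\rk F$;
\item the part of $H_F$ of weight $r-\rk F$ is $\St(M|F)\otimes\St(M/F)^*$;
\item $N$ acts as zero on $H_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $F=\bo$ this is Proposition \ref{prop:stalk}. Let $F$ be a non-empty proper flat. Every stratum occurring in $G_F$ lies in $x_FA$. By (\ref{eqn:phi}), it is the tensor product of a stratum of $M|F$, whose index contains $\infty$, and a stratum of $M/F$, whose index contains the empty flat. Let $j'$ be the degree in the first factor.

The maps $\rho_v$, $\delta_v$ and $N$ preserve $j'$, and so do the maps $\gamma_v$ for $v>F$ and for $v=\infty$. The maps $\gamma_v$ for $v<F$ raise $j'$ by $1$. Finally,
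$$\gamma_F=-\alpha\otimes 1-1\otimes\beta,$$
where the first term raises $j'$ and the second preserves it. So the terms with $j'\geq s$ span a subcomplex $G_F^{\geq s}$, which is stable under $N$. In the associated graded complex, $\gamma_v=0$ for $v<F$ and $\gamma_F=-1\otimes\beta$.

In this graded complex, the terms for which $\tau$ contains a flat $v<F$ span a subcomplex. It is acyclic, because for each such $\tau$ the map $\delta_v$ is the identity, so that the rows with differential $\delta$ are contractible. In the quotient, $\tau$ consists of flats containing $F$ and possibly $\infty$, and $\pi\setminus F$ runs over the sets of proper flats of $M|F$. Hence the quotient is
$$C(M|F)\otimes K_{M/F}(\{\bo\}),$$
with degrees raised by $1$. Here the second factor is the complex of Proposition \ref{prop:stalk} for the matroid $M/F$. A term of $C(M|F)$ of bidegree $(c,j')$ contributes $c+2j'$ to the degree and $j'$ to the weight.

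By Propositions \ref{prop:rouquier} and \ref{prop:stalk}, the cohomology of $G_F^{\geq s}/G_F^{\geq s+1}$ lies in degree $\rk F+(r-\rk F)+1=r+1$ and in weight $s+r-\rk F$. For $s=0$ it is $\St(M|F)\otimes\St(M/F)^*$. As only one degree occurs, these groups are the graded pieces of $H_F$, and $G_F$ has no other cohomology. This proves $(1)$ and $(2)$.

It also shows that the image of $H^{r+1}(G_F^{\geq s})$ in $H_F$ is the sum of the parts of weight at least $s+r-\rk F$. Each of these images is stable under $N$. Since $N$ lowers the weight, it must vanish, which is $(3)$.

For $T_r$, filter instead by the degree $j$ of the strata. All maps $\gamma_v$ vanish in the associated graded complex, and the terms for which $\tau$ contains a flat again span an acyclic subcomplex. The remaining terms have $\tau=\{\infty\}$ and $p=0$, and they form the complex $C(M)$. By Proposition \ref{prop:rouquier}, the $s^{th}$ graded piece has cohomology only in degree $r$ and weight $s$, and for $s=0$ this is $\St(M)$. We conclude as before.
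\end{proof}

\begin{proposition}\label{prop:filtration}
The space $Y=H^r(K)$ has a filtration
$$Y=Y_0\supset Y_1\supset\dots\supset Y_r\supset Y_{r+1}=0,$$
compatible with the weight grading, such that
$$Y_k/Y_{k+1}\cong\bigoplus_{\rk F=k}H_F\qquad\text{and}\qquad N(Y_k)\subset Y_{k+1}.$$
\end{proposition}

\begin{proof}
By Lemma \ref{lem:graded}, the sequences (\ref{eqn:ses}) and descending induction on $k$, each $T_k$ has cohomology only in degree $r$. Put $Y_k=H^r(T_k)$. For $k<r$, the long exact sequence of (\ref{eqn:ses}) reduces to
$$0\to Y_{k+1}\to Y_k\to\bigoplus_{\rk F=k}H_F\to 0,$$
and $Y_r=H_E$. All maps commute with $N$, so the last claim follows from Lemma \ref{lem:graded}$(3)$.
\end{proof}

\section{The bottom-heavy theorem}\label{sec:main}

The automorphism group of $M$ acts on the space
$$\St_k(M)=\bigoplus_{\rk F=k}\St(M|F)\otimes\St(M/F)^*,$$
which has dimension $m_k(M)$. Theorem \ref{introA} is therefore a consequence of the next statement.

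\begin{thm}\label{thm:main}
If $k\leq l\leq r$ and $k+l\geq r$, then there is a surjection
$$\St_k(M)\to\St_l(M)$$
which commutes with the automorphisms of $M$.
\end{thm}

\begin{proof}
We indicate weights by superscripts. By Proposition \ref{prop:filtration} and Lemma \ref{lem:graded}$(1)$, all weights of $Y/Y_k$ are greater than $r-k$. Hence $Y^{r-k}\subset Y_k$, and Lemma \ref{lem:graded}$(2)$ gives
$$Y^{r-k}/Y^{r-k}_{k+1}\cong\St_k(M).$$
The same holds with $l$ in place of $k$.

By hypothesis, $l\geq r-k\geq r-l$. So the isomorphism $N^{2l-r}:Y^l\to Y^{r-l}$ of Proposition \ref{prop:monodromy} factors through $Y^{r-k}$, and
$$N^{l-k}:Y^{r-k}\to Y^{r-l}$$
is surjective. By Proposition \ref{prop:filtration}, $N^{l-k}$ maps $Y_{k+1}$ into $Y_{l+1}$. It therefore induces a surjection $\St_k(M)\to\St_l(M)$.

The ample class $L$ does not enter the definitions of $K$, of $N$ or of the filtration. So this surjection commutes with the automorphisms of $M$.
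\end{proof}

Three families of matroids show that the theorem cannot be improved.

\begin{example}\label{ex:families}
For the Boolean matroid, $m_k=\binom rk$. For the projective geometry $PG(r-1,q)$,
$$m_k=\binom rk_q\,q^{\binom k2+\binom{r-k}2}.$$
In both cases $m_k=m_{r-k}$. For the projective geometry, $m_k/\mu(M)$ tends to $1$ as $q$ grows.

The affine geometry $AG(r-1,q)$ has $\mu(M)=\prod_{i=1}^{r-1}(q^i-1)$. For $k\geq 1$ it has $q^{r-k}\binom{r-1}{k-1}_q$ flats of rank $k$. The restriction to each of them is an affine geometry, and the contraction simplifies to a projective geometry. Therefore
$$m_k=\mu(M)\prod_{i=1}^{r-k}(1-q^{-i})^{-1},$$
which is strictly decreasing for $1\leq k\leq r$.
\end{example}

\begin{proof}[Proof of Theorem \ref{introB}]
The stated inequalities hold by Lemma \ref{lem:flag} and Theorem \ref{thm:main}. For the converse we use Lemma \ref{lem:flag} and Example \ref{ex:families}.

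The Boolean matroid has $h_{[r-1]}<h_{[r-1]\setminus\{k\}}$, and projective geometries of large order satisfy the opposite strict inequality. So neither $S$ nor $T$ can be $[r-1]$. It remains to consider an inequality $m_l\leq m_k$ valid for all matroids, with $k\neq l$ in $[r-1]$. Affine geometries force $k<l$, and then the Boolean matroid forces $k+l\geq r$.
\end{proof}

The theorem can also be applied inside longer chains. For a composition $c=(c_1,\dots,c_s)$ of $r$, put
$$m_c(M)=\sum\ \prod_{i=1}^s|\mu(F_{i-1},F_i)|,$$
where the sum is over the chains of flats $\bo=F_0<\dots<F_s=E$ with $\rk F_i-\rk F_{i-1}=c_i$.

\begin{corollary}
Among the rearrangements of a composition $c$, the number $m_c(M)$ is largest when the parts are increasing, and smallest when they are decreasing.
\end{corollary}

\begin{proof}
Suppose that $c_i>c_{i+1}$. Fix all flats of the chain other than $F_i$, and apply Theorem \ref{introA} to the minor $(M|F_{i+1})/F_{i-1}$ with $k=c_{i+1}$ and $l=c_i$. This shows that exchanging the two parts does not decrease $m_c(M)$.
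\end{proof}

\begin{rem}
In rank $3$ we have $m_1-m_2=W_2-W_1$, so Theorem \ref{introA} and the top-heavy theorem both extend the inequality of de Bruijn and Erd\H{o}s. In terms of the Chern numbers of the matroid, this inequality is the analogue $c_1^2\leq 3c_2$ of the Bogomolov--Miyaoka--Yau inequality \cite{Man}.

Up to sign, the top Chern number of a matroid is Crapo's beta invariant. Theorem \ref{introA} becomes false if the M\"obius invariants are replaced by beta invariants. For $AG(4,2)$, every line has $2$ points and so the sum over flats of rank $2$ vanishes. However, each flat of rank $3$ has restriction $U_{3,4}$ and simplified contraction $U_{2,3}$, and so contributes $1$.
\end{rem}

\end{document}
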